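\documentclass[nofootinbib]{revtex4}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reg}{Reg}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tY}{\tilde Y}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Character expansion and closed form of all Itzykson-Zuber
correlators for unitary groups and supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the character expansion of the Itzykson-Zuber integral with an
arbitrary number of inserted matrix elements. This proves a formula for
the pair correlator proposed by Morozov and Sifat and solves their
problem of extending it to all correlators. The expansion holds for the
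supergroup U$(m|n)$ as well as for U$(N)$. We also calculate all
correlators of U$(m|n)$ in closed form, which extends the formulas of
Morozov and of Eynard and Prats Ferrer to supergroups.
\end{abstract}

\maketitle

\section{Introduction}

Models with several coupled matrices lead to integrals over the relative
orientation of their eigenbases. For the unitary group the basic integral
of this kind was calculated by Harish-Chandra~\cite{HC} and by Itzykson
and Zuber~\cite{IZ}. Its superversion~\cite{G91} plays the same role in
the supersymmetric approach to random matrix theory. These results
suffice for observables that depend only on eigenvalues. For eigenvector
overlaps, mixed traces in the two-matrix model, or gauge fields in the
Kazakov-Migdal model~\cite{KM}, matrix elements of the integration
variable must be inserted. The resulting integrals are called
Itzykson-Zuber correlators.

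They have been approached in three ways. (1) Shatashvili~\cite{Sha}
expressed them as integrals over Gelfand-Tzetlin patterns. Coordinates of
this type also exist for supergroups~\cite{G96}. (2) Morozov~\cite{Mor}
found a closed formula for the pair correlator, see also
Ref.~\cite{Eyn}. Eynard and Prats Ferrer~\cite{EP} obtained all
correlators of U$(N)$ from Gaussian integrals over triangular matrices.
(3) Character expansions work well for integrals without insertions, both
for groups~\cite{Bal} and for supergroups~\cite{AMU,LWGW}. A correlator,
however, is not symmetric in the eigenvalues, so characters alone cannot
describe it. Morozov and Sifat~\cite{MS1,MS2} studied this problem. In
Ref.~\cite{MS2} they proposed an expansion of the pair correlator in
which derivatives of Schur polynomials are projected with a Cherednik
operator. They tested it for $N=2$, and through total degree six for
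$N=3$, and left the expansion of the higher correlators open.

Here we obtain the expansion of every correlator, for U$(N)$ and for
U$(m|n)$. The proposal of Ref.~\cite{MS2} is its first case. We then
determine the sum of the series. For U$(N)$ the sum is the result of
Ref.~\cite{EP}, which we recover by a different argument. We are not
aware of an earlier closed formula for supergroups.

Several ingredients are well known. We integrate by Schur-Weyl duality,
as in Weingarten calculus~\cite{CS}, and use the supergroup norms of
Refs.~\cite{AMU,LWGW}. The functions that replace the characters are
relatives of restricted Schur polynomials~\cite{DSS}, and for one
inserted pair their coefficients are Strahov's generalized
characters~\cite{Str}. Our differential operators realize the Hecke
algebra action of Ref.~\cite{AS}. Sums of symmetrizers like those in our
closed formula occur in the Gaudin model~\cite{MTV}.

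The results are collected in Sec.~\ref{sec:statement}.
Section~\ref{sec:method} sets up the expansion method, and
Sec.~\ref{sec:calc} contains the proofs. We conclude in
Sec.~\ref{sec:summary}. Two appendices supply algebraic identities and
explicit examples.

\section{Statement of the results}
\label{sec:statement}

Let $V=\C^{m|n}$, and put $\epsilon_i=1$ for $i\le m$ and $\epsilon_i=-1$
for $m<i\le m+n$. The ordinary group is the case $m=N$, $n=0$. Let $X,Y$
be supermatrices and $\tY=UYU^{-1}$. For an invariant function $F$ and
operators $A,B$ on $V^{\otimes k}$ we consider
\begin{equation}
\label{eq:def}
\I_k[F]\equiv\int d\mu(U)\,F(X\tY)\,
\str\bigl(A\,U^{\otimes k}B\,(U^{-1})^{\otimes k}\bigr)\:,
\end{equation}
where $d\mu(U)$ is the invariant measure of U$(m|n)$, normalized as in
Eq.~\eqref{eq:ortho} below. The Itzykson-Zuber weight is $F=\exp\str$. By
varying $A$ and $B$ one obtains every correlator of $k$ entries of $U$
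and $k$ entries of $U^{-1}$. Correlators with unequal numbers vanish.

For a Young diagram $\lambda$, let $s_\lambda(X)$ be the Schur function
of the variables $p_j=\str X^j$, and let $H_\lambda$ be the product of
the hook lengths. The content $c$ of a box is its column number minus its
row number. If $\lambda$ contains the $m\times n$ rectangle $(n^m)$ and
$\lambda_{m+1}\le n$, we set
\begin{equation}
\label{eq:alpha}
\alpha_\lambda\equiv H_\lambda\prod_{\square\in\lambda/(n^m)}
\frac1{m-n+c(\square)}\:,
\end{equation}
and otherwise $\alpha_\lambda\equiv0$. For U$(N)$,
Eq.~\eqref{eq:alpha} is the inverse dimension of the representation.

We write $\Tab(\lambda/\mu)$ for the standard tableaux of a skew shape,
$QS$ for the tableau obtained by continuing $Q$ with $S$, and
$\rho^{\lambda/\mu}$ for the skew representation of the symmetric group
in Young's orthogonal form. Let $|\mu|=r$, $|\lambda|=r+k$, and
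$S,T\in\Tab(\lambda/\mu)$. The role of the characters is taken by the
operators
\begin{equation}
\label{eq:psi}
\Psi_{ST}(X)\equiv\sum_{\nu\subseteq\mu}s_\nu(X)
\sum_{a_1+\dots+a_k=|\mu/\nu|}\;\sum_{\pi\in S_k}\;
\sum_{Q\in\Tab(\mu/\nu)}\rho^{\lambda/\nu}(\gamma_a\pi)_{QS,QT}\,
(X^{a_1}\otimes\dots\otimes X^{a_k})P_\pi
\end{equation}
on $V^{\otimes k}$. Here $a_b\ge0$, $\pi$ permutes the letters
$r+1,\dots,r+k$, and $P_\pi$ is the graded permutation of tensor factors.
The permutation $\gamma_a$ is a product of $k$ disjoint cycles, of which
the $b$-th contains $r+b$ and $a_b$ of the letters $|\nu|+1,\dots,r$. The
trace over $Q$ makes the choice of these cycles irrelevant. The
coefficients in Eq.~\eqref{eq:psi} do not depend on $m$ or $n$.

\begin{theorem}
\label{th:exp}
For all $m,n,k$ and every Young diagram $\mu$,
\begin{equation}
\label{eq:exp}
\I_k[s_\mu]=\sum_{\lambda\supseteq\mu,\,|\lambda/\mu|=k}
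\alpha_\lambda\frac{H_\mu^2}{H_\lambda^2}
\sum_{S,T\in\Tab(\lambda/\mu)}
\str\bigl(A\Psi_{ST}(X)\bigr)\str\bigl(B\Psi_{TS}(Y)\bigr)\:.
\end{equation}
The Itzykson-Zuber correlators are
$\I_k[\exp\str]=\sum_\mu\I_k[s_\mu]/H_\mu$. This series, ordered by
$|\mu|$, converges for all $X$ and $Y$.
\end{theorem}

The $\Psi_{ST}$ can also be generated from $s_\lambda$ by
differentiation. Define $\partial^kf$ by
\[
\str\bigl((A_1\otimes\dots\otim A_k)\,\partial^kf(X)\bigr)
=\partial_{t_1}\cdots\partial_{t_k}
f(X+t_1A_1+\dots+t_kA_k)\big|_{t=0}\:.
\]
Write the graded flip of $V\otimes V$ as $\sum_\beta e^\beta\otimes
e_\beta$, and let $P_{ab}$ be the flip of the factors $a$ and $b$. On
functions with values in the operators on $V^{\otimes k}$ we define
\begin{equation}
\label{eq:J}
(\J_a\Psi)(X)\equiv\sum_\beta(e^\beta)_a\,
\frac{d}{dt}\Psi(X+tXe_\beta)\Big|_{t=0}+\sum_{b<a}P_{ab}\Psi(X)\:.
\end{equation}

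\begin{theorem}
\label{th:proj}
Let $T$ be the chain
$\mu=\lambda^0\nearrow\dots\nearrow\lambda^k=\lambda$, where $\nearrow$
denotes the addition of one box, and let
$c_a(T)=c(\lambda^a/\lambda^{a-1})$. Then
\begin{equation}
\label{eq:proj}
\Psi_{TT}(X)=\prod_{a=1}^k\;
\prod_{\nu\nearrow\lambda^a,\ \nu\ne\lambda^{a-1}}
\frac{\J_a-c(\lambda^a/\nu)}{c_a(T)-c(\lambda^a/\nu)}\;
\partial^ks_\lambda(X)\:.
\end{equation}
If the standard tableau $S'$ arises from $S$ by exchanging the $a$-th and
$(a+1)$-th boxes, and $h=c_{a+1}(S)-c_a(S)$, then
\begin{equation}
\label{eq:offdiag}
\Psi_{S'T}=(1-h^{-2})^{-1/2}\,(P_{a,a+1}-h^{-1})\,\Psi_{ST}\:.
\end{equation}
These two formulas determine all $\Psi_{ST}$.
\end{theorem}

For $k=1$ there is only one tableau, and we write $\Psi_{\lambda/\mu}$.
For U$(N)$ and diagonal $X,Y$ the two theorems give
\begin{equation}
\label{eq:MS}
\int d\mu(U)\,U_{ij}U^\dagger_{j'i'}\,e^{\operatorname{Tr}X\tY}
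=\delta_{ii'}\delta_{jj'}\sum_{\ell(\lambda)\le N}\sum_{\mu\nearrow\lambda}
\frac{H_\mu}{H_\lambda^2\,s_\lambda(1_N)}\,
\Psi_{\lambda/\mu}(X)_{ii}\,\Psi_{\lambda/\mu}(Y)_{jj}\:.
\end{equation}
We shall see that $\J_1$ reduces to the Cherednik operator of
Ref.~\cite{MS2}, so that Eq.~\eqref{eq:MS} is the formula proposed there.

To state the closed form, take $X$ and $Y$ diagonal, each with distinct
complex entries $x_i$ and $y_i$. Introduce the resolvents
$R_a=(v_a-X)^{-1}$ and $G_a=(u_a-\tY)^{-1}$, the latter understood as a
power series in $1/u_a$. For $\pi\in S_k$ let
\begin{equation}
\label{eq:w}
w_\pi(A_1,\dots,A_k)\equiv\prod_{\text{cycles of }\pi}
\str\bigl(A_aG_{\pi(a)}A_{\pi(a)}G_{\pi^2(a)}\cdots
A_{\pi^{-1}(a)}G_a\bigr)\:,
\end{equation}
where $a$ is any element of the cycle. Let $\hat w_\pi$ be
$w_\pi(R_1,\dots,R_k)$ with the factor $\str(R_aG_a)$ of each fixed point
replaced by $\str(R_aG_a)-1$. Invariance under diagonal unitary matrices
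shows that a monomial correlator vanishes unless the indices of the
factors $U^{-1}$ are rearrangements of the corresponding indices of the
factors $U$. Up to sign, every such monomial is a residue of some
$\hat w_\pi$ at $v_a=x_{i_a}$, $u_a=y_{j_a}$.

On functions $\phi$ of $\pi\in S_k$ we use the operators
\begin{equation}
(\sigma\phi)(\pi)=\phi(\pi\sigma)\:,\qquad
(\hat u_a\phi)(\pi)=u_{\pi(a)}\phi(\pi)\:,
\end{equation}
which satisfy $\sigma\hat u_a=\hat u_{\sigma(a)}\sigma$. For
$J\subseteq\{1,\dots,k\}$ let $\Sy^+_J$ be the sum of all permutations of
$J$ and $\Sy^-_J$ their alternating sum, with $\Sy^\pm_\emptyset=1$.
Define
\begin{equation}
\label{eq:M}
\M_\epsilon(x,y)\equiv\sum_J(-\epsilon)^{|J|}\,\Sy^\epsilon_J
\prod_{a\in J}\frac1{(v_a-x)(\hat u_a-y)}\:,\qquad
\mathcal B(x)\equiv\prod_{i<j}(x_i-x_j)^{\epsilon_i\epsilon_j}\:.
\end{equation}

\begin{theorem}
\label{th:closed}
Let $\delta$ be the indicator function of the identity in $S_k$, and let
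$C_{mn}=(-1)^{n(n-1)/2}\prod_{j=1}^{m-1}j!\prod_{j=1}^{n-1}j!$. Then
\begin{equation}
\label{eq:closed}
\int d\mu(U)\,\hat w_\pi\,e^{\str X\tY}
=\frac{(-1)^kC_{mn}}{\mathcal B(x)\mathcal B(y)}
\sum_{\tau\in S_m\times S_n}\sgn(\tau)
\Bigl[\prod_{i=1}^{m+n}e^{\epsilon_ix_iy_{\tau(i)}}
\M_{\epsilon_i}(x_i,y_{\tau(i)})\;\delta\Bigr](\pi)\:.
\end{equation}
The factors of the product may be taken in any fixed order.
\end{theorem}

\section{Character expansion with insertions}
\label{sec:method}

We use three known facts. First~\cite{BR},
\begin{equation}
\label{eq:SW}
V^{\otimes d}=\bigoplus_{|\lambda|=d}V_\lambda\otimes S^\lambda\:.
\end{equation}
Here $S^\lambda$ is the irreducible representation of $S_d$ of dimension
$f^\lambda=d!/H_\lambda$, and $V_\lambda$ carries the covariant
representation $\Gamma^\lambda$ with supercharacter $s_\lambda$. The
space $V_\lambda$ is zero unless $\lambda_{m+1}\le n$.

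Second, let $\lambda$ consist of the rectangle $(n^m)$, a diagram $p$ to
its right, and the transpose of a diagram $q$ below it.
Then~\cite{BR,AMU}
\begin{equation}
\label{eq:factor}
s_\lambda(X)=(-1)^{|q|}\,s_p(x_1,\dots,x_m)\,s_q(x_{m+1},\dots,x_{m+n})
\prod_{i\le m<j}(x_i-x_j)\:.
\end{equation}

Third, the orthogonality relations read~\cite{AMU,LWGW}
\begin{equation}
\label{eq:ortho}
\int d\mu(U)\,\Gamma^\lambda(U)\,O\,\Gamma^{\lambda'}(U^{-1})
=\delta_{\lambda\lambda'}\,\alpha_\lambda\str(O)\,1\:.
\end{equation}
In these references the norm is given as
$(-1)^{|q|}H_\lambda/(H_pH_qd_pd_q)$, where $d_p$ and $d_q$ are the
dimensions for Gl$(m)$ and Gl$(n)$. The hook-content formula turns this
into
\begin{equation}
\label{eq:alpha2}
\alpha_\lambda=\frac{(-1)^{|q|}H_\lambda}
{\prod_{\square\in p}(m+c(\square))\prod_{\square\in q}(n+c(\square))}\:.
\end{equation}
This is Eq.~\eqref{eq:alpha}, because a box of content $c$ in $p$ has
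content $c+n$ in $\lambda$, while a box of content $c$ in $q$ has content
$-c-m$. For $n=0$ the measure is the Haar probability measure.

The group algebra of $S_d$ has the matrix units
\begin{equation}
\label{eq:units}
e_{LL'}=\frac1{H_\lambda}\sum_{\sigma\in S_d}
\rho^\lambda(\sigma)_{LL'}\,\sigma\:,\qquad L,L'\in\Tab(\lambda)\:.
\end{equation}
Let $O_1,O_2$ be operators on $V^{\otimes d}$. We split them into blocks
according to Eq.~\eqref{eq:SW} and apply Eq.~\eqref{eq:ortho} to each
block. Since $\str(Oe_{LL'})$ is the supertrace of the $(L',L)$ block of
$O$, the result is
\begin{equation}
\label{eq:twirl}
\int d\mu(U)\str\bigl(O_1U^{\otimes d}O_2(U^{-1})^{\otimes d}\bigr)
=\sum_{|\lambda|=d}\alpha_\lambda\sum_{L,L'\in\Tab(\lambda)}
\str(O_1e_{LL'})\str(O_2e_{L'L})\:.
\end{equation}

Now let $d=r+k$. The first $r$ tensor factors will carry the weight and
the last $k$ the insertions. For $O\in\C S_d$ we define the partial
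supertrace
\begin{equation}
\Theta(O)\equiv\str_{1,\dots,r}\bigl((X^{\otimes r}\otimes1)\,O\bigr)\:.
\end{equation}
Elements $g\in\C S_r$ commute with $X^{\otimes r}$, so that
$\Theta(gO)=\Theta(Og)$. Young's basis is adapted to $S_r\subset S_d$.
Taking for $g$ the matrix units of $S_r$, we therefore find
\begin{equation}
\label{eq:theta}
\Theta(e_{KS,K'T})=\delta_{KK'}\,\theta_{ST}(X)\:,
\end{equation}
where $\theta_{ST}$ depends on the tableau $K$ only through its shape
$\mu$.

To calculate $\theta_{ST}$ we average Eq.~\eqref{eq:theta} over $K=K'$,
\begin{equation}
\theta_{ST}=\frac1{f^\mu H_\lambda}\sum_{\sigma\in S_d}\,
\sum_{K\in\Tab(\mu)}\rho^\lambda(\sigma)_{KS,KT}\,\Theta(\sigma)\:.
\end{equation}
After summation over $K$, the summand is invariant under conjugation of
$\sigma$ by $S_r$. Every $\sigma$ factors uniquely as
$\sigma_0\gamma\pi$. Here $\sigma_0$ consists of the cycles that avoid
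the last $k$ letters, $\pi$ permutes these letters, and $\gamma$ is a
product of $k$ disjoint cycles that contain one of them each. If
$\sigma_0$ involves $l$ letters and the cycles of $\gamma$ have lengths
$a_b+1$, there are $r!/l!$ choices of $\gamma$, all conjugate to
$\gamma_a$. Moreover,
\[
\Theta(\sigma_0\gamma_a\pi)
=p_{\sigma_0}(X)\,(X^{a_1}\otimes\dots\otimes X^{a_k})P_\pi\:,
\]
where $p_{\sigma_0}$ contains one factor $p_j$ for each $j$-cycle of
$\sigma_0$. We write $K=K_0Q$ with $K_0$ of shape $\nu$, $|\nu|=l$. The
sum over $K_0$ produces the character $\chi^\nu(\sigma_0)$, and
Frobenius' formula gives
$\sum_{\sigma_0}\chi^\nu(\sigma_0)p_{\sigma_0}/l!=s_\nu$. Since
$r!/f^\mu=H_\mu$, comparison with Eq.~\eqref{eq:psi} yields
\begin{equation}
\label{eq:thetapsi}
\theta_{ST}=\frac{H_\mu}{H_\lambda}\,\Psi_{ST}\:.
\end{equation}

\section{Calculation of the correlators}
\label{sec:calc}

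\subsection{The expansion}

Fix $K\in\Tab(\mu)$ and insert
\[
O_1=(X^{\otimes r}e_{KK})\otimes A\:,\qquad O_2=Y^{\otimes r}\otimes B
\]
in Eq.~\eqref{eq:twirl}. Because
$\str(X^{\otimes r}e_{KK}\tY^{\otimes r})=s_\mu(X\tY)$, the left-hand
side is $\I_k[s_\mu]$. By Eq.~\eqref{eq:theta}, $\str(O_1e_{LL'})$
vanishes unless $L=KS$ and $L'=KT$. In that case the two supertraces on
the right-hand side are $\str(A\theta_{ST}(X))$ and
$\str(B\theta_{TS}(Y))$. Together with Eq.~\eqref{eq:thetapsi} this gives
Eq.~\eqref{eq:exp}.

Equation~\eqref{eq:SW} also implies
$(\str X\tY)^r/r!=\sum_{|\mu|=r}s_\mu(X\tY)/H_\mu$. The exponential
series and its derivatives converge locally uniformly. The invariant
integral consists of finitely many derivatives with respect to odd
variables followed by an integral over a compact group. We may thus
integrate term by term, and Theorem~\ref{th:exp} follows.

\subsection{The projectors}

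When $\J_a$ is applied to $\Theta(O)$, the derivative replaces the $j$-th
copy of $X$ by $Xe_\beta$, for each $j\le r$ in turn. The sum over
$\beta$ then produces the flip of the factors $j$ and $r+a$. Hence
\begin{equation}
\J_a\Theta(O)=\Theta(J_{r+a}O)\:,\qquad J_l\equiv\sum_{j<l}(j\;l)\:.
\end{equation}
The Jucys-Murphy elements $J_l$ are diagonal in Young's basis, with the
contents as eigenvalues~\cite{OV}. It follows that
\begin{equation}
\label{eq:eigen}
\J_a\Psi_{ST}=c_a(S)\,\Psi_{ST}\:.
\end{equation}

Next, $s_\lambda(X)=\str(X^{\otimes d}e_\lambda)/f^\lambda$, where
$e_\lambda=\sum_Le_{LL}$ is central. Differentiating $k$ times and using
Eqs.~\eqref{eq:theta} and \eqref{eq:thetapsi}, we obtain
\begin{equation}
\label{eq:deriv}
\partial^ks_\lambda=\frac{d!}{r!\,f^\lambda}\,\Theta(e_\lambda)
=\sum_{|\mu'|=r}\;\sum_{T'\in\Tab(\lambda/\mu')}\Psi_{T'T'}\:.
\end{equation}
Distinct corners of a diagram have distinct contents, so the operator in
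Eq.~\eqref{eq:proj} is well defined. By Eq.~\eqref{eq:eigen} it leaves
$\Psi_{TT}$ unchanged. For $T'\ne T$, take the largest $a$ for which the
$(a-1)$-th diagrams of the two chains differ. Their $a$-th diagrams
agree, so one of the factors with this $a$ annihilates $\Psi_{T'T'}$.
This proves Eq.~\eqref{eq:proj}.

Equation~\eqref{eq:offdiag} is the image under $\Theta$ of Young's rule
\[
(r+a\;\;r+a+1)\,e_{KS,KT}=h^{-1}e_{KS,KT}+(1-h^{-2})^{1/2}e_{KS',KT}\:.
\]
Any two standard tableaux of the same skew shape are connected by such
exchanges. This completes the proof of Theorem~\ref{th:proj}.

For $k=1$, our functions are linear combinations of terms $X^jg$, where
$g$ is a polynomial in the $p_l$. The defining property of the graded
flip gives the contraction rules
\begin{equation}
\label{eq:rules}
\sum_\beta e^\beta\str(e_\beta O)=O\:,\qquad
\sum_\beta e^\beta Oe_\beta=\sum_\beta e_\beta Oe^\beta=\str(O)\,1\:,
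\end{equation}
in which the signs for moving odd elements are understood. We find
\[
\J_1(X^jg)=g\sum_{a=1}^jp_aX^{j-a}
+\sum_l l\,X^{j+l}\frac{\partial g}{\partial p_l}\:.
\]
For diagonal $X$ the entries $\psi_i=\Psi_{ii}$ therefore transform as
\begin{equation}
\label{eq:cher}
(\J_1\Psi)_{ii}=\epsilon_ix_i\frac{\partial\psi_i}{\partial x_i}
+\sum_{j\ne i}\epsilon_jx_j\,\frac{\psi_i-\psi_j}{x_i-x_j}\:.
\end{equation}
If $n=0$, then $\psi_j$ arises from $\psi_i$ by exchanging $x_i$ and
$x_j$. Equation~\eqref{eq:cher} is then the Cherednik operator of
Ref.~\cite{MS2}, and Eq.~\eqref{eq:proj} is the projected derivative
defined there. Choosing matrix units for $A$ and $B$ in
Theorem~\ref{th:exp} gives Eq.~\eqref{eq:MS} for all $N$.

\subsection{The closed form}

We prove Theorem~\ref{th:closed} by induction on $k$. For $k=0$,
Theorem~\ref{th:exp} gives
$\sum_\lambda\alpha_\lambda s_\lambda(X)s_\lambda(Y)/H_\lambda$. By
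Eqs.~\eqref{eq:factor} and \eqref{eq:alpha2}, the sums over $p$ and $q$
decouple. Each is an ordinary Itzykson-Zuber series~\cite{IZ},
\[
\sum_{\ell(p)\le m}\frac{s_p(x_1,\dots,x_m)\,s_p(y_1,\dots,y_m)}
{\prod_{\square\in p}(m+c(\square))}
=\Bigl(\prod_{j=1}^{m-1}j!\Bigr)
\frac{\det(e^{x_iy_j})}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}\:,
\]
with $y$ replaced by $-y$ in the sum over $q$. The product is
Eq.~\eqref{eq:closed} with $k=0$, in agreement with Ref.~\cite{G91}.

For $k\ge1$, write $\langle\cdot\rangle$ for the integral with weight
$e^{\str X\tY}$, and let $W(\pi)=\mathcal B(x)\langle\hat w_\pi\rangle$.
Denote by $\Res_i$ and $\Reg_i$ the coefficients of $(v_1-x_i)^{-1}$ and
$(v_1-x_i)^0$ in the Laurent expansion at $v_1=x_i$. We claim that
\begin{equation}
\label{eq:ward}
\Bigl(\hat u_1+\sum_{b=2}^k\frac{(1\,b)}{v_b-x_i}
-\epsilon_i\frac{\partial}{\partial x_i}\Bigr)\Res_iW
+\epsilon_i\Reg_iW=0\qquad\text{for all }i\:.
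\end{equation}

To derive this, fix $i$ and abbreviate $\epsilon=\epsilon_i$ and
$\xi_b=1/(v_b-x_i)$. Let $E$ be the projector on the $i$-th basis vector
and $E'=1-E$. Let $D$ be the diagonal matrix with entries $1/(x_j-x_i)$
for $j\ne i$ and $0$ for $j=i$. Then
\begin{equation}
\label{eq:D}
\Res_iR_1=E\:,\qquad\Reg_iR_1=-D\:,\qquad
\str D=-\epsilon\,\partial_{x_i}\log\mathcal B(x)\:.
\end{equation}
In what follows, arguments of $w_\pi$ that are not displayed are the
resolvents $R_b$. We evaluate $\langle w_\pi(A_1=E\tY)\rangle$ by
splitting $E\tY=E\tY E+E\tY E'$.

The first part is $\epsilon\str(E\tY)E$. It gives
$\epsilon\,\partial_{x_i}\langle w_\pi(E)\rangle$, where the derivative
acts on the exponential only.

The second part is $\sum_\beta Ee^\beta E'\str(E'e_\beta E\tY)$. The
supertrace is produced by differentiating the exponential in the
direction $E'e_\beta E=[X,De_\beta E]$. By invariance of the measure,
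$\langle w_\pi(A_1,\dots,A_k)\rangle$ does not change when $X$ and all
$A_b$ are conjugated together. This derivative therefore equals the sum
over $b$ of the substitutions $A_b\to[De_\beta E,A_b]$. For $b=1$,
Eq.~\eqref{eq:rules} gives
\[
\sum_\beta[De_\beta E,\,Ee^\beta E']=\epsilon D-\str(D)\,E\:.
\]
For $b\ge2$ we have $[De_\beta E,R_b]=-\xi_bR_bE'e_\beta E$. The sum over
$\beta$ inserts a flip between the arguments $1$ and $b$, which turns
$\pi$ into $\pi(1\,b)$. The contribution is
\[
-\xi_b\,w_{\pi(1\,b)}(A_1=E,A_b=R_bE')
=-\xi_b\,w_{\pi(1\,b)}(E)+\epsilon\xi_b^2\,w_\pi(A_1=E,A_b=E)\:.
\]
Here we used $R_bE'=R_b-\xi_bE$ and the fact that the flip acts on
$E\otimes E$ as $\epsilon$. The last term is $\epsilon\,\partial_{x_i}$
acting on $R_b$. By Eq.~\eqref{eq:D}, all terms involving
$\partial_{x_i}$ or $\str D$ combine into one derivative, and we obtain
\begin{equation}
\label{eq:step}
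\mathcal B\langle w_\pi(E\tY)\rangle
=\epsilon\,\partial_{x_i}\bigl(\mathcal B\langle w_\pi(E)\rangle\bigr)
+\epsilon\mathcal B\langle w_\pi(D)\rangle
-\sum_{b\ge2}\xi_b\,\mathcal B\langle w_{\pi(1\,b)}(E)\rangle\:.
\end{equation}

On the other hand, $\tY G_b=u_bG_b-1$ implies
$w_\pi(E\tY)=u_{\pi(1)}w_\pi(E)-w'$, where $w'$ is $w_\pi(E)$ with
$G_{\pi(1)}$ deleted. The term $-w'$ is accounted for by the constants
$-1$ in $\hat w$, as follows. If $\pi(1)=1$, then $w'$ is $\epsilon$
times the product over the other cycles, and $-w'$ is the contribution of
the constant at the fixed point $1$ to $\epsilon\Reg_i\hat w_\pi$. If
$\pi(1)=b\ne1$, then $b$ is a fixed point of $\pi(1\,b)$. Because
$ER_b=\xi_bE$, the term $-w'$ is the contribution of the constant at $b$
to $\xi_b\Res_i\hat w_{\pi(1\,b)}$.

It remains to include the constants at the fixed points of $\pi$ other
than $1$. For every set $Z$ of such points we apply the identity just
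obtained to the restriction of $\pi$ to the complement of $Z$, multiply
by $(-1)^{|Z|}$, and add the results. Outside $\{1,b\}$ the permutations
$\pi$ and $\pi(1\,b)$ have the same fixed points. The sum is therefore
Eq.~\eqref{eq:ward}.

We now show that $\mathcal B(x)$ times the right-hand side of
Eq.~\eqref{eq:closed} also satisfies Eq.~\eqref{eq:ward}. This holds for
each $\tau$ separately. Put $y=y_{\tau(i)}$ and write the term as
\[
e^{\epsilon x_iy}\,\mathcal N_1
\Bigl(\M^0+\frac{\mathcal R}{v_1-x_i}\Bigr)\mathcal N_2\,\delta\:,
\]
where the bracket is $\M_\epsilon(x_i,y)$, with $\M^0$ and $\mathcal R$
independent of $v_1$. The products $\mathcal N_1,\mathcal N_2$ of the
remaining factors do not depend on $x_i$ and are regular at $v_1=x_i$.
Their derivatives with respect to $v_1$ enter $\Reg_i$ and
$\partial_{x_i}\Res_i$ in the same way and cancel. The operator
\begin{equation}
\label{eq:H}
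\mathcal H\equiv\hat u_1-\sum_{b\ge2}\frac{(1\,b)}{v_1-v_b}
\end{equation}
commutes with $\mathcal N_1$ by Theorem~\ref{th:comm}. The left-hand side
of Eq.~\eqref{eq:ward} thus becomes
\[
e^{\epsilon x_iy}\,\mathcal N_1\bigl[(\mathcal H-y)\mathcal R
-\epsilon\,\partial_{x_i}\mathcal R+\epsilon\M^0\bigr]
\mathcal N_2\,\delta\,\Big|_{v_1=x_i}\:,
\]
which vanishes by Theorem~\ref{th:local}.

Finally, consider $v_1\to\infty$. Both sides of Eq.~\eqref{eq:closed}
tend to zero if $\pi(1)\ne1$. If $\pi(1)=1$, they tend to minus the
corresponding expressions for the letters $2,\dots,k$, and these agree by
induction. The difference of the two sides, multiplied by
$\mathcal B(x)$, therefore has the form $\sum_i\phi_i/(v_1-x_i)$, where
the $\phi_i$ are power series in the $1/u_a$. Suppose that they do not
all vanish, and let $l$ be the lowest total degree that occurs, say in
$\phi_i$. Then $\hat u_1\phi_i$ has a nonzero part of degree $l-1$, while
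all other terms of Eq.~\eqref{eq:ward} have degree at least $l$. This
contradiction proves Theorem~\ref{th:closed}.

\section{Summary and outlook}
\label{sec:summary}

Every Itzykson-Zuber correlator of U$(m|n)$ has a character expansion
whose terms are labeled by pairs of standard skew tableaux with $k$
boxes. Each term is a function of $X$ times a function of $Y$. These
functions are given explicitly by Eq.~\eqref{eq:psi}, and they can also
be generated from derivatives of a single character. For $k=1$ and
$n=0$ this establishes the formula of Morozov and Sifat. The full series
is evaluated by Eq.~\eqref{eq:closed}, in which bosonic eigenvalues come
with symmetrizers and fermionic eigenvalues with antisymmetrizers.

Theorem~\ref{th:exp} applies to any weight that can be expanded in the
$s_\mu(X\tY)$. Theorem~\ref{th:closed} uses the exponential form of the
weight. It would be useful to know which other weights, for instance
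powers of $\det(1-X\tY)$, lead to similar closed formulas.

\appendix

\section{Algebraic theorems}

Both identities below need to be proved only for $\epsilon=1$. Indeed,
consider the substitution $\sigma\to\sgn(\sigma)\sigma$, $v_a\to-v_a$,
$x\to-x$. It preserves the relations between $\sigma$ and $\hat u_a$,
leaves $\mathcal H$ unchanged, and maps $\M_+$ to $\M_-$. The changes of
sign in $\mathcal R$ and $\partial_x$ convert Eq.~\eqref{eq:local} for
$\epsilon=1$ into the same equation for $\epsilon=-1$.

We write $\Sy_J=\Sy_J^+$ and let $L$ run over the subsets of
$\{2,\dots,k\}$. For $b\in L$ we put $L_b=(L\setminus\{b\})\cup\{1\}$.
Decomposition into cosets gives
\begin{equation}
\label{eq:coset}
\sum_{b\in L}(1\,b)\,\Sy_L=\sum_{b\in L}\Sy_L\,(1\,b)
=\Sy_{L\cup\{1\}}-\Sy_L\:,\qquad(1\,b)\,\Sy_{L_b}=\Sy_L\,(1\,b)\:.
\end{equation}

\begin{theorem}
\label{th:comm}
The operator $\mathcal H$ of Eq.~\eqref{eq:H} commutes with
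$\M_\epsilon(x,y)$.
\end{theorem}

\begin{proof}
Put $\bar v_a=v_a-x$ and $\bar u_a=\hat u_a-y$. The product
$\prod_a\bar v_a\bar u_a$ is a scalar, so we may replace $\M_+$ by
\[
\mathcal K=\sum_J(-1)^{|J|}\Sy_J\prod_{a\notin J}\bar v_a\bar u_a\:.
\]
With $\Pi_L=\prod_{a\notin L\cup\{1\}}\bar v_a\bar u_a$ we have
\begin{equation}
\label{eq:c1}
[\hat u_1,\mathcal K]
=\sum_L(-1)^{|L|}\,[\Sy_{L\cup\{1\}},\bar u_1]\,\Pi_L\:.
\end{equation}
The transposition $t=(1\,b)$ commutes with the terms of $\mathcal K$ for
which $J$ contains both or neither of $1$ and $b$. The other terms come
in pairs $J=L_b$ and $J=L$ with $b\in L$, and
\[
\bigl[t,\;\Sy_{L_b}\bar v_b\bar u_b+\Sy_L\bar v_1\bar u_1\bigr]
=(v_1-v_b)\,\bigl(t\,\Sy_L\bar u_1-\bar u_1\Sy_L\,t\bigr)\:.
\]
We divide by $v_1-v_b$ and sum over $b\in L$. By Eq.~\eqref{eq:coset} the
result is $[\Sy_{L\cup\{1\}},\bar u_1]$. Hence
$\sum_b[(1\,b),\mathcal K]/(v_1-v_b)$ equals the right-hand side of
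Eq.~\eqref{eq:c1}.
\end{proof}

\begin{theorem}
\label{th:local}
Write $\M_\epsilon(x,y)=\M^0+\mathcal R/(v_1-x)$, with $\M^0$ and
$\mathcal R$ independent of $v_1$. Then
\begin{equation}
\label{eq:local}
\bigl(\mathcal H|_{v_1=x}-y\bigr)\mathcal R
-\epsilon\,\partial_x\mathcal R+\epsilon\M^0=0\:.
\end{equation}
\end{theorem}

\begin{proof}
Let $\xi_b=1/(v_b-x)$, $\eta_b=1/(\hat u_b-y)$, and
$z_L=(-1)^{|L|}\prod_{b\in L}\xi_b\eta_b$. Then
\[
\M^0=\sum_Lz_L\Sy_L\:,\qquad
\mathcal R=-\sum_L\eta_1z_L\Sy_{L\cup\{1\}}\:,\qquad
(\hat u_1-y)\mathcal R=-\sum_Lz_L\Sy_{L\cup\{1\}}\:.
\]
In $\sum_b\xi_b(1\,b)\mathcal R$, the transposition is absorbed by the
symmetrizer whenever $b\in L$. These terms add up to
$\partial_x\mathcal R$. For $b\notin L$ we have
$-\xi_b(1\,b)\eta_1z_L=z_{L\cup\{b\}}(1\,b)$. After renaming $L\cup\{b\}$
as $L$, these terms give
\[
\sum_Lz_L\sum_{b\in L}(1\,b)\,\Sy_{L_b}
=\sum_Lz_L\bigl(\Sy_{L\cup\{1\}}-\Sy_L\bigr)\:.
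\]
This cancels $(\hat u_1-y)\mathcal R+\M^0$.
\end{proof}

\section{Examples}

For $k=1$, $\lambda=(2,1)$, and $\mu=(2)$, Eq.~\eqref{eq:psi} gives
\[
\Psi_{\lambda/\mu}=s_{(2)}(X)-\tfrac12\,p_1X-\tfrac12X^2\:.
\]
For U$(2)$ the first diagonal entry is $\frac12x_1x_2+x_2^2$, as found in
Ref.~\cite{MS2}.

For U$(2)$ and $k=2$, put $a=x_1y_1+x_2y_2$, $b=x_1y_2+x_2y_1$, and
$t=a-b$. The residue of Eq.~\eqref{eq:closed} at $v_1=v_2=x_1$,
$u_1=u_2=y_1$ is
\[
\bigl\langle|U_{11}|^4\bigr\rangle
=e^a\Bigl(\frac1t-\frac2{t^2}+\frac2{t^3}\Bigr)-\frac{2e^b}{t^3}\:.
\]
This equals $\int_0^1z^2e^{b+tz}\,dz$, as it must, since $|U_{11}|^2$ is
uniformly distributed on $[0,1]$.

For U$(1|1)$ and $k=1$, let $R=(v-X)^{-1}$ and $G^0=(u-Y)^{-1}$.
Equation~\eqref{eq:closed} becomes
\[
\bigl\langle\str\bigl(R\,(u-\tY)^{-1}\bigr)\bigr\rangle
=\str R\,\str G^0\;e^{x_1y_1-x_2y_2}
\bigl[1+(v-x_2)(u-y_2)-(v-x_1)(u-y_1)\bigr]\:.
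\]
If $X$ and $v$ are scaled together, the terms of order zero and one
multiplying $\str R\,\str G^0$ are $1+u\str X+v\str Y$. They agree with
the terms $\mu=\emptyset$ and $\mu=(1)$ of Theorem~\ref{th:exp}, for
which $\alpha_{(1)}=1$, $\alpha_{(2)}=2$, $\alpha_{(1,1)}=-2$,
$\Psi_{(2)/(1)}=p_1+X$, and $\Psi_{(1,1)/(1)}=p_1-X$.

\end{document}
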